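\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemme}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\up}{\uparrow}
\newcommand{\one}{\mathbf 1}
\newcommand{\cE}{\mathcal E}
\renewcommand{\Re}{\operatorname{Re}}

\title[Exact tails of conditioned exponential functionals]{Exact tails of exponential functionals of L\'evy processes conditioned to stay positive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study $\int_0^\infty e^{-X^\up(t)}dt$, where $X^\up$ is a L\'evy process conditioned to stay positive, with jumps of both signs allowed. Its right tail always has an exact exponential rate $\lambda_*$. The tail is equivalent to $Ce^{-\lambda_*x}$ if the resolvent of $X$ is absolutely continuous, and we construct a process for which no such equivalent holds. For every spectrally negative process we obtain a full expansion of the right tail and an explicit equivalent of the left tail, and we prove V\'echambre's conjecture on the smoothness of the density.
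\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real L\'evy process. We always assume:
\begin{equation}\tag{H}
X\text{ does not drift to }-\infty,\text{ and is neither a subordinator nor compound Poisson.}
\end{equation}
Let $X^\up$ be $X$ conditioned to stay positive (see Section \ref{prelim}). This paper is about the law of
\[ I(X^\up):=\int_0^\infty e^{-X^\up(t)}dt. \]

The letter $V$ stands for a spectrally negative L\'evy process whose paths are not monotone. It has Gaussian coefficient $Q$, L\'evy measure $\nu$ and Laplace exponent $\Psi_V$, and $\kappa\ge0$ is the largest zero of $\Psi_V$. We put
\[ \psi(u):=\Psi_V(\kappa+u),\qquad \phi(u):=\frac{\psi(u)}u,\qquad J(z):=\sum_{n\ge0}\frac{z^n}{\psi(1)\cdots\psi(n)}. \]
The process $V^\sharp$ with Laplace exponent $\psi$ satisfies (H), and $V^\up=(V^\sharp)^\up$. So $V$ itself may oscillate or drift to either infinity.

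V\'echambre \cite{Vec} studied these functionals for one-sided processes, in view of diffusions in random environments. He proved that $e^{-K_1x}\le\PP(I(V^\up)\ge x)\le e^{-K_2x}$ for large $x$, with any $K_2<\psi(1)$ and some $K_1$ (Theorem 1.1 there). He found an equivalent of $\log\PP(I(V^\up)\le x)$ when $\psi$ is regularly varying with index in $(1,2]$ (Theorem 1.5), and bounds in other cases. He proved that the density is smooth when $V$ has unbounded variation, and conjectured the exact condition for smoothness (after Theorem 1.12). For spectrally positive processes of unbounded variation drifting to $+\infty$, he obtained some exponential moments and compared the left tail with that of the unconditioned functional (Theorems 1.13 and 1.15).

Much more is known about the unconditioned functional $I(X)$; see the survey \cite{MS}. In particular, when $V$ drifts to $+\infty$, Patie and Savov \cite{PS} determined the regularity of the density of $I(V)$ and, for unbounded variation, its equivalent at $0$. Transferring this equivalent to $I(V^\up)$ as in \cite[Proposition 1.11]{Vec} loses a dilation of $x$, hence an unbounded factor, and excludes oscillating processes. The function $1/J$ is known from Patie \cite{Pat} as the Laplace transform of a passage time of a self-similar Markov process; see also Kyprianou and Patie \cite{KP}. Finiteness of perpetual integrals of $X^\up$ is studied in \cite{MaS}.

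The right tail is a survival probability for a time change of $X^\up$. Exact survival asymptotics in an interval are due to Bertoin \cite{Ber97} for one-sided L\'evy processes, and to Kolb and Savov \cite{KS} under an absolute continuity hypothesis. Logarithmic rates in general domains are studied in \cite{KMPW}, and time changes of L\'evy processes in \cite{Vec2}. Noba and Yamato \cite{NY} obtain Yaglom limits for Markov processes with one-sided jumps from entire scale functions. In the one-sided case, the leading term of our right tail is close in nature to their results.

\subsection{Results}

We begin with the right tail for general $X$.

\begin{theo}\label{right}
\begin{enumerate}
\item[(i)] There is $\lambda_*=\lambda_*(X)\in(0,\infty)$ such that
\[ \lim_{x\to\infty}x^{-1}\log\PP(I(X^\up)>x)=-\lambda_*. \]
\item[(ii)] If the measure $\int_0^\infty e^{-t}\PP(X_t\in\cdot)\,dt$ is absolutely continuous, there is $C\in(0,\infty)$ such that
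\[ \PP(I(X^\up)>x)\sim Ce^{-\lambda_*x},\qquad x\to\infty. \]
\item[(iii)] There is a symmetric $X$ satisfying {\rm(H)} for which $\liminf_{x\to\infty}e^{\lambda_*x}\PP(I(X^\up)>x)=0$.
\end{enumerate}
\end{theo}

The hypothesis of (ii) holds for all one-sided processes satisfying (H), and whenever there is a Gaussian component. By (i) and (iii), it cannot simply be removed. We do not characterize the processes for which the equivalent holds.

For $V$ we can say more. Let $a:=1/\phi(\infty)$. Thus $a=0$ if $V$ has unbounded variation, and $1/a$ is the drift of $V$ otherwise. Let
\[ \alpha:=\infty\ \text{ if $Q>0$ or $\nu$ is infinite},\qquad \alpha:=a\int e^{\kappa y}\nu(dy)\ \text{ otherwise}. \]
We write $m$ for the density of $I(V^\up)$.

\begin{theo}\label{expansion}
Let $\lambda_*=\lambda_*(V^\sharp)$. Then $-\lambda_*$ is a simple zero of $J$, and all other zeros have a smaller real part. Each half-plane $\{\Re z\ge-R\}$ contains finitely many zeros. If $R>\lambda_*$ and no zero has real part $-R$, then as $x\to\infty$,
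\begin{equation}\label{exp}
\PP(I(V^\up)>x)=\sum_{J(\zeta)=0,\ \Re\zeta>-R}\ \operatorname*{Res}_{z=\zeta}\frac{e^{zx}}{-zJ(z)}+O(e^{-Rx}).
\end{equation}
The leading term is $e^{-\lambda_*x}/(\lambda_*J'(-\lambda_*))$. If $\alpha=\infty$, then \eqref{exp} may be differentiated any number of times, with a remainder of the same order.
\end{theo}

For $0\le\lambda\le\psi(1)$ the alternating series $J(-\lambda)$ is positive. Hence $\lambda_*>\psi(1)$, and the exponent of \cite[Theorem 1.1]{Vec} is never optimal.

We turn to the left tail. Let $\varphi_V$ be the inverse function of $\phi$, and put
\[ C_\psi:=\lim_{n\to\infty}\frac{\psi(1)\cdots\psi(n)}{\sqrt{\psi(n)}\,\exp\int_0^n\log\psi},\qquad \rho(\alpha):=\frac{\sqrt{2\pi\alpha}\,\alpha^\alpha e^{-\alpha}}{\Gamma(1+\alpha)},\qquad\rho(\infty):=1. \]
We shall see that $C_\psi$ exists in $(0,\infty)$. The next theorem needs no assumption on $V$.

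\begin{theo}\label{left}
We have $I(V^\up)\ge a$. As $x\downarrow a$, with $u=\varphi_V(1/x)$,
\begin{equation}\label{leq}
\PP(I(V^\up)\le x)\sim\frac{\rho(\alpha)\,C_\psi}{2\pi}\,\frac{\psi'(u)}{u\sqrt{\phi'(u)}}\,\exp\Big(-\int_{\phi(0)}^{1/x}\frac{\varphi_V(r)}r\,dr\Big).
\end{equation}
Moreover $m^{(n)}(x)\sim\psi(u)^{n+1}\PP(I(V^\up)\le x)$ for $n=0$, and for every $n\ge0$ if $\alpha=\infty$.
\end{theo}

The conjecture of \cite{Vec} is the equivalence of (a), (b) and (c) below.

\begin{theo}\label{smooth}
The following are equivalent: {\rm(a)} $Q>0$ or $\nu$ is infinite; {\rm(b)} $I(V^\up)$ is of type $I_6$ in the classification of \cite{SY}; {\rm(c)} $m\in C^\infty(\RR)$; {\rm(d)} $m$ is a Schwartz function. When they fail, $m(a+\cdot)$ is regularly varying at $0+$ with index $\alpha-1$.
\end{theo}

In the spectrally positive case the rate is that of the dual process.

\begin{theo}\label{specpos}
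Let $Z=-V$, where $V$ does not drift to $+\infty$. Then $\PP(I(Z^\up)>x)\sim Ce^{-\lambda_*x}$ for some $C\in(0,\infty)$, where $-\lambda_*$ is the largest real zero of $J$. If $\kappa>0$ and $F(\lambda):=\EE e^{-\lambda I(Z)}$, then
\begin{equation}\label{lawZ}
\kappa\,\EE e^{-\lambda I(Z^\up)}=\Big(\kappa+\frac{\lambda J'(\lambda)}{J(\lambda)}\Big)F(\lambda)-\lambda F'(\lambda),\qquad\lambda>0.
\end{equation}
\end{theo}

Our last result concerns the left tail when there are positive jumps. It is less explicit than Theorem \ref{left}, since it only reduces the problem to the unconditioned functional.

\begin{theo}\label{jumps}
Assume that $X$ drifts to $+\infty$ and has positive jumps. Let $g$ be the time of its overall infimum. Then
\[ \EE e^{-\lambda I(X^\up)}\sim\EE e^{-\lambda I(X)}\big/\,\EE e^{-\lambda g},\qquad\lambda\to\infty. \]
In particular, if $\PP(I(X)\le x)$ and $\PP(g\le x)$ are regularly varying at $0$ with indices $\beta$ and $\delta$, then
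\[ \PP(I(X^\up)\le x)\sim\frac{\Gamma(1+\beta)}{\Gamma(1+\delta)\Gamma(1+\beta-\delta)}\,\frac{\PP(I(X)\le x)}{\PP(g\le x)},\qquad x\to0. \]
\end{theo}

Section \ref{prelim} gathers preliminary facts. Theorem \ref{right} is proved in Section \ref{sright}, Theorem \ref{left} in Section \ref{sleft}, and Theorems \ref{expansion} and \ref{smooth} in Section \ref{ssmooth}. The last two sections contain the proofs of Theorems \ref{specpos} and \ref{jumps}.

\subsection{Two examples}

For Brownian motion with drift $-\kappa/2$ we have $\psi(u)=u(u+\kappa)/2$. Then $\lambda_*=j_\kappa^2/8$, where $j_\kappa$ is the first positive zero of the Bessel function of order $\kappa$. Stirling's formula gives $C_\psi=2\pi\sqrt2\,\kappa^\kappa e^{-\kappa}/\Gamma(1+\kappa)$, and \eqref{leq} becomes
\[ \PP(I(V^\up)\le x)\sim\frac2{\Gamma(1+\kappa)}\Big(\frac2x\Big)^\kappa e^{-2/x}. \]
For $\psi(u)=u^2/(u+1)$ we have $a=\alpha=1$ and $J(z)=(1+z)e^z$, so $I(V^\up)-1$ is a standard exponential variable. Here $C_\psi=e\sqrt{2\pi}$, and the right side of \eqref{leq} is indeed equivalent to $x-1$.

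\section{Preliminary results}\label{prelim}

\subsection{The conditioned process and its potential operator}

Let $\PP_x$ be the law of $X$ started at $x$, and $\tau$ its exit time from $(0,\infty)$. We put $v(x):=e^{-x}$, $A_t:=\int_0^tv(X_s)ds$ and $I:=A_\infty$. Let $U$ and $\hat U$ be the potential measures of the ascending and descending ladder height processes, and $h(x):=\hat U([0,x])$. With a suitable normalization, \cite[Theorem VI.20]{Ber} gives
\begin{equation}\label{green}
Gf(x):=\EE_x\int_0^\tau f(X_t)dt=\int_{[0,x]}\hat U(dy)\int_{[0,\infty)}U(dz)\,f(x-y+z),\qquad x>0.
\end{equation}
The masses that $U$ and $\hat U$ give to intervals of length one are bounded.

Both measures have support $[0,\infty)$ and no atom in $(0,\infty)$, and at most one has an atom at $0$. Indeed, $0$ is regular for at least one half-line. The corresponding ladder height process is not compound Poisson, so its potential measure is diffuse with full support. If the other ladder height process is compound Poisson, Vigon's formula \cite[Chapter 5]{Don} expresses its L\'evy measure as a convolution of this potential measure with the L\'evy measure of $X$. That measure is therefore diffuse and charges every $(0,\varepsilon)$.

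For $x>0$, the law $\PP_x^\up$ has density $\one_{t<\tau}h(X_t)/h(x)$ with respect to $\PP_x$ on the events up to time $t$. We use the following facts from \cite[Theorem 1]{CD}. Under $\PP_x^\up$, the infimum $\underline X$ satisfies $\PP^\up_x(\underline X\ge y)=h(x-y)/h(x)$ for $0\le y\le x$. The path after the time of the infimum, minus $\underline X$, is independent of the path before it and of $\underline X$. Its law $\PP^\up$ does not depend on $x$. This is the law of $X^\up$. It is strongly Markov with the transitions of $(\PP_x^\up)$, and positive at positive times. It starts from $0$ if and only if $0$ is regular for $(0,\infty)$.

On bounded Borel functions on $(0,\infty)$, with the supremum norm, define
\[ Kf(x):=\EE_x^\up\int_0^\infty f(X_t)dA_t=\frac{G(vhf)(x)}{h(x)}. \]
By \eqref{green}, $\|Kf\|\le\sup_{w\ge0}\int U(dz)|vhf|(w+z)$. Hence $K$ is bounded, and
\begin{equation}\label{small}
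\|K\one_{(b,\infty)}\|\xrightarrow[b\to\infty]{}0,\qquad\|K\one_{(0,\eta)}\|\le h(\eta)U([0,\eta])\xrightarrow[\eta\to0]{}0.
\end{equation}
The properties of $U$ and $\hat U$ also show that $K$ preserves the space $C_b$ of bounded continuous functions on $(0,\infty)$, and that $G(x,\cdot)$ has full support. So $Kf>0$ everywhere if $f\in C_b$ is nonnegative and not zero.

\subsection{The Laplace transform of $I(V^\up)$}

Let $\Pi$ be the L\'evy measure of $-V^\sharp$, that is, the image of $e^{\kappa y}\nu(dy)$ by $y\mapsto-y$. Then
\begin{equation}\label{phi}
\phi(u)=\phi(0)+\frac Q2u+\int_0^\infty(1-e^{-uy})\Pi((y,\infty))dy,\qquad\phi(0)\ge0.
\end{equation}
Conversely, for every function of this form, $u\phi(u)$ is the Laplace exponent of a spectrally negative process that does not drift to $-\infty$.

\begin{lemme}\label{elem}
We have $0<u\phi'\le\phi$, $u|\phi''|\le2\phi'$ and $\phi\le\psi'\le2\phi$. Moreover $u^2\phi'(u)/\psi'(u)\to\alpha$ as $u\to\infty$.
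\end{lemme}

\begin{proof}
The first and third assertions follow from concavity. By \eqref{phi},
\[ u^2\phi'(u)=\frac Q2u^2+\int\big(1-(1+uy)e^{-uy}\big)\Pi(dy). \]
This is increasing, which gives the second. Its limit is infinite if $Q>0$, and is the mass of $\Pi$ otherwise. If $a>0$, then $\psi'\to1/a$ and the last claim follows. If $a=0$, then $\alpha=\infty$ and $u^2\phi'(u)\to\infty$. Monotonicity gives $\phi(u)\le\phi(w)+u^2\phi'(u)/w$ for $u\ge w$. Since $w$ is arbitrary, $\phi(u)=o(u^2\phi'(u))$.
\end{proof}

Let $\tau_y$ be the hitting time of $y>0$ by $V^\sharp$, and $B(\lambda):=\lambda J'(\lambda)/J(\lambda)$. The first identity below is due to Patie \cite{Pat}. Self-decomposability is also known, see \cite{Vec}.

\begin{lemme}\label{laplace}
For $\lambda\ge0$,
\begin{equation}\label{lap}
\EE\exp\Big(-\lambda\int_0^{\tau_y}e^{V^\sharp(t)}dt\Big)=\frac{J(\lambda)}{J(\lambda e^y)},\qquad\EE e^{-\lambda I(V^\up)}=\frac1{J(\lambda)}.
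\end{equation}
There is a nonincreasing integrable function $k\ge0$ such that
\begin{equation}\label{LK}
\log J(\lambda)=a\lambda+\int_0^\infty(1-e^{-\lambda x})\frac{k(x)}xdx.
\end{equation}
Finally, $u-1\le B(\psi(u))\le u$ for $u>0$.
\end{lemme}

\begin{proof}
The generator of $V^\sharp$ multiplies $e^{nx}$ by $\psi(n)$, so it multiplies $J(\lambda e^x)$ by $\lambda e^x$. Thus $J(\lambda e^{V^\sharp(t)})\exp(-\lambda\int_0^te^{V^\sharp})$, stopped at $\tau_y$, is a bounded martingale. This gives the first identity. By time reversal \cite[Theorem VII.18]{Ber}, $\int_0^{\tau_y}e^{V^\sharp-y}$ has the law of the integral of $e^{-V^\up}$ up to the last passage of $V^\up$ at $y$. Its Laplace transform is $J(\lambda e^{-y})/J(\lambda)$. Letting $y\to\infty$ gives the second identity, and we also see that $I(V^\up)$ is self-decomposable. By \cite[Corollary 15.11]{Sato}, \eqref{LK} holds with some drift $a'\ge0$, and $k$ is integrable because $J'(0)<\infty$.

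Let $N$ be a random integer with $\PP(N=n)=\lambda^n/(J(\lambda)\psi(1)\cdots\psi(n))$. Since $\psi(n+1)\PP(N=n+1)=\lambda\PP(N=n)$, we have
\begin{equation}\label{N}
\EE\psi(N)=\lambda,\qquad B(\lambda)=\EE N=\lambda\,\EE\frac1{\phi(N+1)}.
\end{equation}
Both $\psi$ and $1/\phi$ are convex. Jensen's inequality gives $\psi(B)\le\lambda\le B\phi(B+1)\le\psi(B+1)$, which is the last claim. It follows that $a'=\lim B(\lambda)/\lambda=a$.
\end{proof}

\section{Exponential moments and asymptotic tail at $+\infty$}\label{sright}

In this section $p(t):=\PP^\up(I>t)$.

\subsection{The exponential rate: proof of Theorem \ref{right}(i)}

Kac's moment formula reads $\EE_x^\up I^n=n!\,K^n1(x)$. Also $I$ is at most $1$ plus the same functional of the path shifted by one unit of time. So, as in the proof of \cite[Theorem 1.1]{Vec},
\begin{equation}\label{kac}
\EE^\up e^{\lambda I}<\infty\quad\text{for }\lambda<1/r,\text{ where $r$ is the spectral radius of }K.
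\end{equation}
In the same way $I_b:=\int_0^\infty\one_{X_t>b}\,dA_t$ has exponential moments of every order less than $1/\|K\one_{(b,\infty)}\|$.

Let $S_b:=\sup\{A_s:X_s\le b\}$, with $\sup\emptyset=0$, so that $S_b\le I\le S_b+I_b$. Let
\[ q_b(t):=\inf_{0<x\le b}\PP^\up_x(S_b>t). \]
The strong Markov property at $\inf\{s:A_s>t,\ X_s\le b\}$ gives $q_b(t+t')\ge q_b(t)q_b(t')$. Therefore $t^{-1}\log q_b(t)$ converges, and the limit is finite if $q_b(t)>0$ for some $t>0$.

Fix $\varepsilon\in(0,1)$, and take $b$ so large that $\PP^\up(X_1\le b)>0$. As $h$ is continuous and strictly increasing, $\PP_x^\up(\underline X\le\varepsilon)$ is bounded away from $0$ for $x\le b+\varepsilon$. The decomposition at the infimum and the Markov property at time $1$ give constants $c,c'>0$, depending on $b$ and $\varepsilon$, such that
\[ p(t)\ge c\,q_{b+\varepsilon}(t)\ge c'\,\PP^\up(S_b>e^\varepsilon t). \]
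The last probability is positive for small $t>0$. Hence $\liminf t^{-1}\log p(t)>-\infty$. By \eqref{small} we can now increase $b$ so that $\PP^\up(I_b>\varepsilon t)=o(p(t))$. Then $\PP^\up(S_b>(1-\varepsilon)t)\ge p(t)/2$ for large $t$, and so
\[ \liminf_{t\to\infty}\frac{\log p(t)}t\ge\lim_{t\to\infty}\frac{\log q_{b+\varepsilon}(t)}t\ge\frac{e^\varepsilon}{1-\varepsilon}\limsup_{t\to\infty}\frac{\log p(t)}t. \]
Letting $\varepsilon\to0$ shows that the limit exists and is finite. It is negative by \eqref{kac}. \qed

\subsection{The equivalent: proof of Theorem \ref{right}(ii)}\label{ssequiv}

\emph{Step 1: $K^3$ is compact.}
Fix $0<\eta<b$, and let $\chi:=\one_{[\eta,b]}$ and $L:=\chi K\chi$. The measure $G(b,b+dz)$ is locally finite, and by hypothesis it has a density $\gamma(z)$. By translation invariance, it dominates $G(x,x+dz)$ for $x\le b$. Thus
\[ L(x,dy)\le c\,\chi(x)\chi(y)\gamma(y-x)dy. \]
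From a bounded sequence $(f_n)$, extract a subsequence converging weak-$*$ in $L^\infty([\eta,b])$ to some $f$. Then $Lf_n\to Lf$ pointwise and boundedly. The translates of $\gamma\one_{[-b,b]}$ are uniformly integrable, so $L^2f_n\to L^2f$ uniformly. Hence $(K\chi)^3=KL^2$ is compact. By \eqref{small} these operators converge in norm to $K^3$ as $\eta\to0$ and $b\to\infty$.

From now on $K$ acts on $C_b$. Its spectral radius is still $r=\lim\|K^n1\|^{1/n}$. By Riesz theory, $(1-zK)^{-1}$ is meromorphic on $\mathbb C$, and its poles are the inverses of the nonzero eigenvalues.

\emph{Step 2: the first pole.}
By (i) and \eqref{kac}, $\lambda_1:=1/r\le\lambda_*<\infty$. The Krein--Rutman theorem for positive operators with a compact power \cite[Chapter V]{Sch} gives a nonzero $w\ge0$ in $C_b$ and a nonzero positive functional $\pi$ such that $w=\lambda_1Kw$ and $\pi=\lambda_1\pi K$. In particular $w>0$.

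By \eqref{small} and $\pi=\lambda_1\pi K$, we have $\pi(\chi')>0$ for some continuous $\chi'\ge0$ with compact support. If $f\in C_b$ is nonnegative and not zero, then $Kf$ dominates a positive multiple of $\chi'$, so $\pi(f)>0$. Applying this to $\lambda_1Kf-f$ gives
\begin{equation}\label{star}
f\in C_b,\quad f\le\lambda_1Kf\quad\Longrightarrow\quad f=\lambda_1Kf.
\end{equation}
If $f=\lambda_1Kf$ is real, \eqref{star} applies to $f^+$ and $f^-$. Each of them is thus either zero or positive everywhere, so $f$ cannot vanish at a point unless $f=0$. Hence the eigenspace is spanned by $w$. Since $\pi(w)>0$, there is no Jordan block. The principal part of $(1-zK)^{-1}1$ at $\lambda_1$ is therefore
\[ \frac{\lambda_1}{\lambda_1-z}\,\frac{\pi(1)}{\pi(w)}\,w. \]

\emph{Step 3: no other pole has real part $\lambda_1$.}
Suppose that $f=(\lambda_1+is)Kf$ with $f\ne0$ and $s$ real. Let $Rf(x):=\EE^\up_x\int_0^\infty e^{isA_t}f(X_t)dA_t$. The Markov property gives $R=K+isRK$, and so $f=\lambda_1Rf$. Then $|f|\le\lambda_1K|f|$, and equality holds by \eqref{star}. In particular $|f|>0$, and $\vartheta:=f/|f|$ is continuous. Equality in the triangle inequality and right-continuity of paths give, for every $x>0$,
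\begin{equation}\label{phase}
e^{isA_t}\vartheta(X_t)=\vartheta(x)\quad\text{for all }t<\tau,\quad\PP_x\text{-a.s.}
\end{equation}
(We may pass from $\PP_x^\up$ to $\PP_x$ because $h>0$.)

If $X$ has no jumps, it is a Brownian motion with drift. It returns to $x$ at arbitrarily small times, so $s=0$. Otherwise let $\Delta\ne0$ be in the support of its L\'evy measure. By \eqref{phase}, $\vartheta(X_t)$ does not jump before $\tau$. The compensation formula, the full support of $G(x,\cdot)$ and the continuity of $\vartheta$ give $\vartheta(y+\Delta)=\vartheta(y)$ whenever $y$ and $y+\Delta$ are positive. Now take a path $X$ started at $0$, and apply \eqref{phase} to $x+X$ and $x+\Delta+X$, where $x>|\Delta|$. We get $\exp(ise^{-x}A_t)=\exp(ise^{-x-\Delta}A_t)$ for all small $t$. Again $s=0$.

\emph{Step 4: conclusion.}
Let $\mu(f):=\EE^\up\int_0^\infty f(X_t)dA_t$, a finite nonzero measure on $(0,\infty)$. For $|z|<\lambda_1$, the Markov property and Kac's formula give
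\[ \int_0^\infty e^{zt}p(t)dt=\EE^\up\int_0^\infty e^{z(I-A_t)}dA_t=\mu\big((1-zK)^{-1}1\big). \]
The left side is holomorphic for $\Re z<\lambda_1$. By Steps 2 and 3, after subtracting $C/(\lambda_1-z)$ with $C:=\lambda_1\mu(w)\pi(1)/\pi(w)>0$, it extends holomorphically across the line $\Re z=\lambda_1$. The Wiener--Ikehara theorem \cite[Chapter III]{Kor} yields
\[ \int_0^te^{(1+\lambda_1)s}p(s)ds\sim Ce^t. \]
Take differences over $[t-\delta,t]$ and $[t,t+\delta]$, use that $p$ is nonincreasing, and let $\delta\to0$. We obtain $p(t)\sim Ce^{-\lambda_1t}$, and in particular $\lambda_1=\lambda_*$. \qed

\subsection{A counterexample: proof of Theorem \ref{right}(iii)}

Let $X$ be the symmetric pure jump process with L\'evy measure $\sum_{j\ge1}(\delta_{\varepsilon_j}+\delta_{-\varepsilon_j})$. Here $\varepsilon_1=1/2$, and the ratios $\varepsilon_j/\varepsilon_{j+1}$ are integers, at least $2$, to be chosen. This process oscillates, and $0$ is regular for both half-lines.

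Let $H:=L^2((0,\infty),v(x)dx)$ and $Tf:=G(vf)$. By \eqref{green}, $Gv$ is bounded and $Gv\le c\,h$. As $G$ is symmetric, Schur's test shows that $T$ is bounded and self-adjoint on $H$. Put $\lambda_0:=1/\|T\|$. The Dirichlet form of $X$ is
\[ \cE(f)=\sum_j\int_\RR(f(x+\varepsilon_j)-f(x))^2dx. \]
The extended Dirichlet space $\mathcal F$ of $X$ killed at $\tau$ is the completion of $C_c^\infty(0,\infty)$ for $\cE$. For $f'\in H$ and $f\in\mathcal F$, we have $Tf'\in\mathcal F$ and $\cE(Tf',f)=\langle f',f\rangle_H$; see \cite[Sections 1.5 and 4.4]{FOT}. So $T$ is positive semidefinite, and the Cauchy--Schwarz inequality gives $\lambda_0\|f\|_H^2\le\cE(f)$ on $\mathcal F$.

\emph{Step 1: for a suitable choice of $(\varepsilon_j)$, $\|T\|$ is not an eigenvalue of $T$.}
Suppose that $\varepsilon_1,\dots,\varepsilon_j$ are chosen. Let $\mu_j$ be the infimum of
\[ \sum_{i\le j}\ \sum_{x\in\varepsilon_j\mathbb Z}(\xi(x+\varepsilon_i)-\xi(x))^2 \]
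over finitely supported $\xi:\varepsilon_j\mathbb Z\to\RR$ that vanish at negative points and satisfy $\sum e^{-x}\xi(x)^2=1$. Take $\xi$ achieving at most $\mu_j+\varepsilon_j^2$, and $\beta\in C_c^\infty(0,\varepsilon_j^2)$ with $\int\beta^2=1$. Put $f_j(y):=\sum_x\xi(x)\beta(y-x)$. Now choose $\varepsilon_{j+1}$ so small that $2\varepsilon_{j+1}^2\int(df_j/dy)^2dy\le\varepsilon_j^2$.

The jumps $\varepsilon_i$ with $i>j$ then contribute at most $\varepsilon_j^2$ to $\cE(f_j)$. So $\cE(f_j)\le\mu_j+2\varepsilon_j^2$, while $\|f_j\|_H^2\ge e^{-\varepsilon_j^2}$. Therefore
\[ \mu_j\ge\lambda_0-O(\varepsilon_j^2). \]
Let $r_j(y)\in[0,\varepsilon_j)$ be the remainder of $y$ modulo $\varepsilon_j$. Apply the definition of $\mu_j$ on each coset $r+\varepsilon_j\mathbb Z$ and integrate over $r\in[0,\varepsilon_j)$. This gives
\[ \cE(f)\ge\mu_j\int e^{r_j}f^2v\,dy \]
for $f\in C_c^\infty(0,\infty)$, and by density for $f\in\mathcal F$.

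If $f=\lambda_0Tf$ and $\|f\|_H=1$, then $f\in\mathcal F$ and $\cE(f)=\lambda_0$. Since $f^2v$ is integrable and $r_j/\varepsilon_j\to1/2$ weak-$*$ in $L^\infty$, we get
\[ \lambda_0\ge\big(\lambda_0-O(\varepsilon_j^2)\big)\big(1+\varepsilon_j/2+o(\varepsilon_j)\big). \]
This is false for large $j$.

\emph{Step 2: splitting at the infimum.}
Let $\mathbf n$ be the excursion measure of $X$ reflected at its infimum. It is Markovian, with the transitions of $X$ killed at $\tau$. Let $\mathbf N$ be the measure on finite paths obtained by stopping an excursion at a time chosen according to Lebesgue measure during its life. For a finite path $\omega$, write $\omega_*$ for its final value and $A$ for the integral of $e^{-\omega}$. We use two standard facts, where $c_1,c_2>0$ are normalizing constants.
\begin{itemize}
\item Under $dt\otimes\PP_0$, split $(X_s)_{s\le t}$ at its infimum, subtract the infimum, and reverse the first piece. The two pieces have joint distribution $c_1\mathbf N\otimes\mathbf N$. This is the splitting of \cite{GP} (see also \cite[Chapter VI]{Ber}) for a symmetric process.
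\item The measure $h(\omega_*)\mathbf N(d\omega)$ is $c_2$ times the distribution of $(X_s)_{s\le t}$ under $dt\otimes\PP^\up$; see \cite{CD}.
\end{itemize}
For $f\ge0$ and $\theta\ge0$, the first fact, with $y$ the value of the infimum, gives
\begin{align}
\Theta_f(\theta):=\sum_{n\ge1}\theta^{n-1}\langle f,T^nf\rangle_H&=\int_0^\infty(vf)(x)\,\EE_x\Big[\int_0^\tau e^{\theta A_t}(vf)(X_t)dt\Big]dx\nonumber\\
&=c_1\int_0^\infty\Big(\mathbf N\big[e^{\theta e^{-y}A}(vf)(y+\omega_*)\big]\Big)^2dy.\label{split}
\end{align}
The second fact gives
\[ D(\theta):=\mathbf N\big[e^{\theta A}(vh)(\omega_*)\big]=c_2\int_0^\infty e^{\theta t}p(t)dt. \]

Take $f=1$ in \eqref{split}. The case $\theta=0$ shows that $\mathbf N[v(\omega_*)]<\infty$. By the Markov property and $Gv\le c\,h$,
\[ \mathbf N[e^{\theta A}v(\omega_*)]=\mathbf N[v(\omega_*)]+\theta\,\mathbf N[e^{\theta A}(v\,Gv)(\omega_*)]\le\mathbf N[v(\omega_*)]+c\,\theta D(\theta). \]
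So $\Theta_1(\theta)<\infty$ for $0<\theta<\lambda_*$. As $T$ preserves positivity, $\langle f,T^nf\rangle_H=O(\theta^{-n})$ for every bounded $f$. These functions are dense in $H$, so the spectral theorem gives $\|T\|\le1/\theta$. Thus $\lambda_*\le\lambda_0$.

Now take $f=h$, which is increasing and belongs to $H$. Then \eqref{split} gives
\[ \Theta_h(\theta)\ge c_1\int_0^\infty e^{-2y}D(\theta e^{-y})^2dy. \]
The left side is finite for $\theta<\lambda_0$, so $\lambda_*=\lambda_0$. By Step 1 and the spectral theorem, $\Theta_h(\lambda_0-\delta)=o(1/\delta)$ as $\delta\to0$. Keeping only $y\le\delta/\lambda_0$ in the integral, we obtain $\delta D(\lambda_0-2\delta)^2=o(1/\delta)$. In other words
\[ \delta\int_0^\infty e^{-\delta t}e^{\lambda_*t}p(t)dt\xrightarrow[\delta\to0]{}0, \]
which implies $\liminf e^{\lambda_*t}p(t)=0$. \qed

\section{Asymptotic tail at $0$}\label{sleft}

In this section $\lambda=\psi(u)$ and $u\to\infty$. We put
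\[ E(u):=\int_0^u\frac{w\phi'(w)}{\phi(w)}dw=\int_{\phi(0)}^{\phi(u)}\frac{\varphi_V(r)}rdr,\qquad\sigma^2:=-\lambda^2(\log J)''(\lambda)=\int_0^\infty ye^{-y}k(y/\lambda)dy. \]

\subsection{The Laplace transform at infinity}

\begin{lemme}\label{asJ}
The constant $C_\psi$ exists in $(0,\infty)$, and
\[ J(\lambda)\sim\frac1{C_\psi}\sqrt{\frac{2\pi}{\psi'(u)}}\,e^{u+E(u)},\qquad\sigma^2\sim\frac{u^2\phi'(u)}{\psi'(u)}. \]
In particular $k(0+)=\alpha$.
\end{lemme}

\begin{proof}
Let $\ell:=\log\psi$. By Lemma \ref{elem}, $1/w\le\ell'(w)\le2/w$ and $|\ell''(w)|\le4/w^2$. So $\ell$ is integrable at $0$, and the errors of the trapezoidal rule for $\ell$ on the intervals $[n,n+1]$, $n\ge1$, are summable. This proves that $C_\psi$ exists.

Let $\Delta_n:=\int_u^n(\ell(w)-\ell(u))dw$. Since $u\ell(u)-\int_0^u\ell=u+E(u)$, the $n$-th term of $J(\lambda)$ equals
\[ \eta_n\,\psi(n)^{-1/2}\,e^{u+E(u)-\Delta_n}\qquad(n\ge1), \]
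where $\eta_n$ does not depend on $u$ and tends to $1/C_\psi$. The term $n=0$ equals $e^{u+E(u)-\Delta_0}$. Put $s^2:=\psi(u)/\psi'(u)\in[u/2,u]$. The bounds on $\ell'$ and $\ell''$ give
\[ \Delta_n\ge\frac{(n-u)^2}{2\max(n,u)},\qquad\Delta_n=\frac{(n-u)^2}{2s^2}+O\Big(\frac{|n-u|^3}{u^2}\Big)\quad\text{if }|n-u|\le u/2. \]
By the first estimate, the terms with $|n-u|>u/2$ have a relative contribution that is exponentially small in $u$, even when weighted by $n^2$. In the remaining range $\psi(u)/\psi(n)$ is bounded, and it tends to $1$ when $n-u=O(s)$. Dominated convergence for the Riemann sums of mesh $1/s$ gives the equivalent of $J(\lambda)$. It also shows that, for the variable $N$ of \eqref{N}, $(N-u)/s$ converges in law to a standard Gaussian variable and has a uniformly integrable square.

Let $f(w):=1/\phi(w+1)$. By \eqref{N}, $(\log J)'(\lambda)=\EE f(N)$. Differentiating in $\lambda$,
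\[ \sigma^2=-\lambda\operatorname{Cov}(N,f(N))=-\lambda\,\EE\big[(N-B)(f(N)-f(B))\big], \]
where $B=B(\lambda)\in[u-1,u]$. By Lemma \ref{elem}, $|f''/f'|(w)\le4/(w+1)$. Hence $f'(w)/f'(u)$ is bounded for $|w-u|\le u/2$, and tends to $1$ when $w/u\to1$. Also $f$ is bounded and $1/|f'(u)|=O(u^4)$, so the event $|N-u|>u/2$ is negligible. The mean value theorem now gives
\[ \sigma^2\sim-\lambda s^2f'(u)\sim\lambda s^2\frac{\phi'(u)}{\phi(u)^2}=\frac{u^2\phi'(u)}{\psi'(u)}. \]
Finally $\sigma^2\to k(0+)$ by monotone convergence, so $k(0+)=\alpha$ by Lemma \ref{elem}.
\end{proof}

\subsection{Proof of Theorem \ref{left}}

Write $I=I(V^\up)$. By \eqref{LK}, $I\ge a$. Let $x=1/\phi(u)$, so that $\lambda x=u$, and $x\downarrow a$ as $u\to\infty$. By Lemma \ref{asJ}, \eqref{leq} is equivalent to
\begin{equation}\label{goal}
\PP(I\le x)\sim\frac{\rho(\alpha)\,e^u}{\sqrt{2\pi}\,\sigma J(\lambda)}.
\end{equation}

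\emph{The case $\alpha=\infty$.}
We use exponential tilting, as Jain and Pruitt \cite{JP} do for subordinators. Under the probability $J(\lambda)e^{-\lambda I}d\PP$, the variable $\lambda I$ is infinitely divisible. It has mean $B=B(\lambda)$, variance $\sigma^2\to\infty$ and L\'evy measure $e^{-y}k(y/\lambda)dy/y$.

For $w>0$ and $t\in\RR$ we have, with an absolute constant $c>0$,
\[ \int_0^wy^2e^{-y}dy\le2\int_0^wye^{-y}dy,\qquad\int_0^w(1-\cos ty)e^{-y}\frac{dy}y\ge c\log(1+t^2)\int_0^wye^{-y}dy. \]
The first inequality follows by integration by parts. For the second, put $w'=\min(w,1)$. The left side is at least
\[ e^{-1}\int_0^{|t|w'}\frac{1-\cos y}ydy\ge c\log(1+t^2w'^2)\ge c\,w'^2\log(1+t^2), \]
and $\int_0^wye^{-y}dy\le w'^2$.

The nonincreasing function $k(\cdot/\lambda)$ is a mixture of the indicators $\one_{(0,w)}$. So the characteristic function $\hat q_\lambda$ of $(\lambda I-B)/\sigma$ under the tilted law satisfies
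\[ \log\hat q_\lambda(t)=-t^2/2+O(|t|^3/\sigma),\qquad|\hat q_\lambda(t)|\le(1+t^2/\sigma^2)^{-c\sigma^2}. \]
The last bound decreases with $\sigma$. By Fourier inversion and dominated convergence, for each $n$ the corresponding density $q_\lambda$ is of class $C^n$ for large $\lambda$. It converges uniformly to the standard Gaussian density, together with its first $n$ derivatives.

Undoing the tilt, we have for all $y$
\[ m(y)=\frac{\lambda e^{\lambda y}}{\sigma J(\lambda)}\,q_\lambda\Big(\frac{\lambda y-B}\sigma\Big). \]
At $y=x$ the argument of $q_\lambda$ is $(u-B)/\sigma\in[0,1/\sigma]$, which tends to $0$. Differentiating $n$ times in $y$, with $\lambda$ fixed, gives
\[ m^{(n)}(x)\sim\frac{\lambda^{n+1}e^u}{\sqrt{2\pi}\,\sigma J(\lambda)}. \]
Integrating instead gives
\[ \PP(I\le x)=\frac{e^u}{\sigma J(\lambda)}\int_0^\infty e^{-t}q_\lambda\Big(\frac{u-B-t}\sigma\Big)dt, \]
and \eqref{goal} follows by dominated convergence.

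\emph{The case $\alpha<\infty$.}
The Laplace transform $M(\lambda):=e^{a\lambda}/J(\lambda)$ of $I-a$ satisfies $-\lambda M'/M=\int_0^\infty e^{-y}k(y/\lambda)dy\to\alpha$. So it is regularly varying with index $-\alpha$. By \eqref{phi},
\[ \lambda(x-a)=u-a\psi(u)=a\int(1-e^{-uy})\Pi(dy)\to\alpha. \]
Karamata's Tauberian theorem \cite[Section 1.7]{BGT} then gives
\[ \PP(I\le x)\sim\frac{M(1/(x-a))}{\Gamma(1+\alpha)}\sim\frac{\alpha^\alpha M(\lambda)}{\Gamma(1+\alpha)}\sim\frac{\alpha^\alpha e^{-\alpha}}{\Gamma(1+\alpha)}\,\frac{e^u}{J(\lambda)}. \]
This is \eqref{goal}, because $\sigma^2\to\alpha$. Self-decomposable laws are unimodal \cite[Theorem 53.1]{Sato}, so we may take $m$ monotone on a right neighbourhood of $a$. The monotone density theorem gives
\begin{equation}\label{dens}
m(x)\sim\frac\alpha{x-a}\,\PP(I\le x)\sim\lambda\,\PP(I\le x).
\end{equation}
This completes the proof. \qed

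\section{Smoothness of the density and expansion at $+\infty$}\label{ssmooth}

\begin{proof}[Proof of Theorem \ref{expansion}]
By Theorem \ref{right}(ii), $p(x):=\PP(I(V^\up)>x)\sim Ce^{-\lambda_*x}$. By \eqref{lap} and analytic continuation,
\[ \frac1{J(z)}=1-z\int_0^\infty e^{-zx}p(x)dx,\qquad\Re z>-\lambda_*. \]
So $J$ has no zero in this half-plane. As $\varepsilon\downarrow0$, $\varepsilon/J(-\lambda_*+\varepsilon+it)$ tends to $\lambda_*C$ if $t=0$, and to $0$ otherwise. Hence $-\lambda_*$ is a simple zero, and it is the only zero on its vertical line.

To control $J$ in vertical strips we use the transformation of Kyprianou and Patie \cite{KP}. The series $J^{(n)}/J^{(n)}(0)$ is the function $J$ associated with $\phi(\cdot+n)$. This function is again of the form \eqref{phi}, with the same limit $1/a$. Differentiating \eqref{LK} for it, we find integrable functions $k_n\ge0$ such that
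\[ \frac{J^{(n+1)}(z)}{J^{(n)}(z)}=a+\int_0^\infty e^{-zx}k_n(x)dx,\qquad\Re z\ge0. \]
Taking products, $|J^{(n)}(it)/J(it)|\le J^{(n)}(0)$ for real $t$. By the Riemann--Lebesgue lemma, $J^{(n)}(it)/J(it)\to a^n$ as $|t|\to\infty$. Dominated convergence in the Taylor series gives
\[ J(it+w)/J(it)\xrightarrow[|t|\to\infty]{}e^{aw},\quad\text{uniformly for }|w|\le R. \]
Thus $J$ has finitely many zeros in $\{\Re z\ge-R\}$. Moreover, by \eqref{LK}, for each $\varepsilon>0$,
\[ \frac1{|J(it)|}\le\exp\Big(-k(\varepsilon)\int_0^{\varepsilon|t|}\frac{1-\cos y}ydy\Big)=O(|t|^{-k(\varepsilon)}). \]
As $k(0+)=\alpha>0$, we get $1/J(z)=O(|z|^{-\beta})$ at infinity in the strip $-R\le\Re z\le0$, for every $\beta<\alpha$.

The bilateral Laplace transform of $p$ on $\{-\lambda_*<\Re z<0\}$ is $-1/(zJ(z))$. So
\[ p(x)=\frac1{2\pi i}\int_{\Re z=-\lambda_*/2}\frac{e^{zx}}{-zJ(z)}dz, \]
and the integral converges absolutely. Moving the line to $\Re z=-R$ gives \eqref{exp}. If $\alpha=\infty$, the integral on this last line can be differentiated any number of times, and each derivative is $O(e^{-Rx})$.
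\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
A positive self-decomposable law is of type $I_6$ exactly when $k(0+)=\infty$. So (a) and (b) are equivalent by Lemma \ref{asJ}. Under (a), the characteristic function decays faster than any power, so $m\in C^\infty(\RR)$. This function vanishes on $(-\infty,a]$, and by Theorem \ref{expansion} its derivatives decay exponentially at $+\infty$. So (a) implies (d), which implies (c). If (a) fails, \eqref{dens} shows that $m(a+\cdot)$ is regularly varying with the finite index $\alpha-1$. A smooth function vanishing on $(-\infty,a]$ is $O((x-a)^n)$ for all $n$, so (c) fails.
\end{proof}

\section{The spectrally positive case}

\begin{proof}[Proof of Theorem \ref{specpos}]
Theorem \ref{right}(ii) applies to $Z$, so for the first claim we only need to identify the rate. For $Z$ we may take $\hat U(dy)=e^{-\kappa y}dy$, and then $\int e^{-uz}U(dz)=(u-\kappa)/\Psi_V(u)$ for $u>\kappa$ \cite[Chapter VII]{Ber}. By \eqref{green},
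\[ G\big(e^{-(\kappa+n)\,\cdot}\big)(x)=\frac{e^{-\kappa x}-e^{-(\kappa+n)x}}{\psi(n)},\qquad n\ge1. \]
Let $-\lambda_*$ be the largest real zero of $J$, and $f(x):=e^{-\kappa x}J(-\lambda_*e^{-x})$. Summing the series gives
\[ \lambda_*G(vf)(x)=f(x)-e^{-\kappa x}J(-\lambda_*)=f(x). \]
The function $f$ is smooth, positive on $(0,\infty)$ and zero at $0$, while $h(x)\sim x$ at $0$. So $f/h$ is a positive element of $C_b$, and $f/h=\lambda_*K(f/h)$. Applying the functional $\pi$ of Section \ref{ssequiv} shows that $\lambda_*=\lambda_1=\lambda_*(Z)$.

Now let $\kappa>0$ and $F^\up(\lambda):=\EE e^{-\lambda I(Z^\up)}$. The supremum of $V$ is exponential with parameter $\kappa$. Given that it equals $y$, the path of $V$ before the supremum is distributed as $V^\sharp$ run until $\tau_y$. The path of $Z$ after its infimum, minus that infimum, is an independent copy of $Z^\up$ (see \cite[Chapter VII]{Ber} and \cite{CD}). By \eqref{lap},
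\[ F(\lambda)=\int_0^\infty\kappa e^{-\kappa y}\frac{J(\lambda)}{J(\lambda e^y)}F^\up(\lambda e^y)dy=\kappa\lambda^\kappa J(\lambda)\int_\lambda^\infty\frac{F^\up(s)}{s^{\kappa+1}J(s)}ds. \]
Dividing by $\lambda^\kappa J(\lambda)$ and differentiating gives \eqref{lawZ}.
\end{proof}

\section{Asymptotic tail at $0$ in the presence of positive jumps}

\begin{proof}[Proof of Theorem \ref{jumps}]
We refine the decomposition used for \cite[Theorem 1.15]{Vec}. Let $F$ and $F^\up$ be the Laplace transforms of $I(X)$ and $I(X^\up)$, and let $Y:=-\inf X$. Splitting at the infimum gives
\begin{equation}\label{inf}
F(\lambda)=\EE\big[e^{-\lambda A_g}F^\up(\lambda e^Y)\big].
\end{equation}
Let $\Xi(q,\beta)$ be the Laplace exponent of the descending ladder process, and $\Xi(q):=\Xi(q,0)$. Let $\mathbf e_q$ be an independent exponential time with parameter $q$. By \cite[Chapter VI]{Ber},
\begin{equation}\label{WH}
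\EE e^{-qg-\beta Y}=\frac{\Xi(0)}{\Xi(q,\beta)}=\EE e^{-qg}\ \EE\exp\Big(\beta\inf_{[0,\mathbf e_q]}X\Big).
\end{equation}
By concavity, $\Xi(e^\eta q)\le e^\eta\,\Xi(q)$ for $\eta\ge0$.

\emph{Upper bound.}
By \eqref{inf}, $F(\lambda)\le F^\up(\lambda)\EE e^{-\lambda A_g}$. It suffices to show that $\EE e^{-\lambda A_g}\le(1+o(1))\EE e^{-\lambda g}$. If $\PP(g=0)>0$, both expectations tend to this probability. Otherwise $\Xi(q)\to\infty$. Fix $\eta>0$. Let $g_\eta$ be $g$ minus the total length of the excursions above the running infimum that occur before $g$ and are higher than $\eta$. Then $A_g\ge e^{-\eta}g_\eta$. Excursions higher than $\eta$ have finite measure, so the exponential formula gives $\EE e^{-qg_\eta}=\Xi(0)/(\Xi(q)-O(1))$. Hence $\EE e^{-\lambda A_g}\le(e^\eta+o(1))\EE e^{-\lambda g}$, and $\eta$ is arbitrary.

\emph{Lower bound.}
Take $\eta=\lambda^{-1/3}$ and $q=e^\eta\lambda$. On $\{Y\le\eta\}$ we have $A_g\le e^\eta g$. So \eqref{inf} and \eqref{WH} give
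\[ F(\lambda)\ge F^\up(q)\ \EE e^{-qg}\ \PP\Big(\inf_{[0,\mathbf e_q]}X\ge-\eta\Big). \]
The last factor tends to $1$, because $\PP(\sup_{[0,t]}|X|>\eta)\le ct/\eta^2$ for $\eta\le1$. The second factor is at least $e^{-\eta}\EE e^{-\lambda g}$. For the first, Jensen's inequality gives $F^\up(q)\ge F^\up(\lambda)^{e^\eta}$. By \cite[Theorem 1.16]{Vec}, a process with positive jumps that drifts to $+\infty$ satisfies $\PP(I(X)\le x)\ge e^{-c(\log x)^2}$ for some $c$ and all small $x$. Therefore
\[ 0\le-\log F^\up(\lambda)\le-\log F(\lambda)=O((\log\lambda)^2), \]
and $F^\up(\lambda)^{e^\eta}\sim F^\up(\lambda)$. This proves the first claim. The second follows from Karamata's Tauberian theorem, applied to the three Laplace transforms.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ber} J. Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.
\bibitem{Ber97} J. Bertoin, Exponential decay and ergodicity of completely asymmetric L\'evy processes in a finite interval, \emph{Ann. Appl. Probab.} 7 (1997).
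\bibitem{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{CD} L. Chaumont and R. A. Doney, On L\'evy processes conditioned to stay positive, \emph{Electron. J. Probab.} 10 (2005); corrections, 13 (2008).
\bibitem{Don} R. A. Doney, \emph{Fluctuation Theory for L\'evy Processes}, Lecture Notes in Math. 1897, Springer, 2007.
\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, 2nd ed., de Gruyter, 2011.
\bibitem{GP} P. Greenwood and J. Pitman, Fluctuation identities for L\'evy processes and splitting at the maximum, \emph{Adv. Appl. Probab.} 12 (1980).
\bibitem{JP} N. C. Jain and W. E. Pruitt, Lower tail probability estimates for subordinators and nondecreasing random walks, \emph{Ann. Probab.} 15 (1987).
\bibitem{KS} M. Kolb and M. Savov, Exponential ergodicity of killed L\'evy processes in a finite interval, \emph{Electron. Commun. Probab.} 19 (2014).
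\bibitem{Kor} J. Korevaar, \emph{Tauberian Theory}, Springer, 2004.
\bibitem{KMPW} M. Kwa\'snicki, P. Mariano, H. Panzo and J. Wang, Large time behavior of L\'evy processes and their nonlocal Schr\"odinger semigroups, arXiv:2610.05698.
\bibitem{KP} A. E. Kyprianou and P. Patie, A Ciesielski--Taylor type identity for positive self-similar Markov processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 47 (2011).
\bibitem{MaS} B. Mallein and Q. Shi, A necessary and sufficient condition for the convergence of the derivative martingale in a branching L\'evy process, arXiv:2105.07919.
\bibitem{MS} M. Minchev and M. Savov, Recent developments in exponential functionals of L\'evy processes, arXiv:2510.19114.
\bibitem{NY} K. Noba and K. Yamato, Analytic property of generalized scale functions for standard processes with no negative jumps and its application to quasi-stationary distributions, arXiv:2308.09935.
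\bibitem{Pat} P. Patie, Infinite divisibility of solutions to some self-similar integro-differential equations and exponential functionals of L\'evy processes, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 45 (2009).
\bibitem{PS} P. Patie and M. Savov, Spectral expansions of non-self-adjoint generalized Laguerre semigroups, \emph{Mem. Amer. Math. Soc.} 272 (2021).
\bibitem{Sato} K. Sato, \emph{L\'evy Processes and Infinitely Divisible Distributions}, Cambridge University Press, 1999.
\bibitem{SY} K. Sato and M. Yamazato, On distribution functions of class $L$, \emph{Z. Wahrsch. Verw. Gebiete} 43 (1978).
\bibitem{Sch} H. H. Schaefer, \emph{Banach Lattices and Positive Operators}, Springer, 1974.
\bibitem{Vec} G. V\'echambre, Exponential functionals of spectrally one-sided L\'evy processes conditioned to stay positive, arXiv:1507.02949.
\bibitem{Vec2} G. V\'echambre, Spectral analysis of a class of L\'evy-type processes and connection with some spin systems, arXiv:2304.12462.
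\end{thebibliography}

\end{document}
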